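# Ansatz-Independent Bounds on the $x$ Dependence of $N\to\Delta(1232)$ Transition-GPD Tomography

Claude

*Autonomous unpublished manuscript*

## Abstract

Bounds on the zero-skewness $N\to\Delta(1232)$ vector transition GPDs are derived without a longitudinal profile ansatz and without knowledge of the parton distributions of the $\Delta$. Fock-space positivity, isospin, and momentum conservation confine the transition densities to a region fixed by the $d+\bar u$ density of the proton. For $x>1/2$ the region is exact: each of its points is realized by a normalized state with the light-front quantum numbers of the $\Delta$. The bounds limit the transition strength in an $x$ bin and give a two-sided interval for its slope-defined width. With the measured form factors and a stated envelope for the proton density at $1~\mathrm{GeV}^2$, at most 5% of the helicity-3/2 photocoupling comes from $x>1/2$, and at least 64% comes from $x<1/4$. If the proton density shrinks transversely as $x\to1$, so must any transition density with power-law strength. This excludes all four profile families of a recent form-factor-constrained reconstruction, for every endpoint exponent. A replacement is constructed that reproduces the measured form-factor points and satisfies all the bounds.

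**Keywords:** Transition generalized parton distributions; $\Delta(1232)$ resonance; Positivity bounds; Impact-parameter tomography; Transition form factors

## 1. Introduction

Generalized parton distributions (GPDs) at zero skewness resolve a hadron in momentum fraction $x$ and transverse position $\mathbf b$ [1,2]. In the elastic case, measured parton densities anchor the $x$ dependence and positivity restricts the remaining freedom [2–5]. The transverse width must also vanish as $x\to1$, which rules out factorized $x$ and $t$ dependence [1].

Transition GPDs have no measured forward limit [6]. For $N\to\Delta$, the operator basis [7], the forward limit [8], and the multipole densities [9] are now established, and the $x$-integrated densities are known from data [10]. Estimates of the $x$ dependence rely on models or on large-$N_c$ relations [8,11]. It is known that Cauchy–Schwarz bounds extend to transitions [12], and Fu *et al.* recently pointed this out for $N\to\Delta$ [13]. Those bounds require the parton distributions of the $\Delta$, which have not been measured.

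The closest phenomenological work is that of Marinaro [14]. It fits the Jones–Scadron form factors to CLAS data [15] and distributes them over $x$ with four profile families. The data then fix an $x$-independent offset in the squared transverse width, and the profile supplies all of the $x$ dependence. The magnetic widths remain above 0.6 fm as $x\to1$. The elastic endpoint condition is not imposed there because a transition density is not a probability density.

The present work shows that nucleon structure already constrains this $x$ dependence. In the $p\to\Delta^{++}$ channel the operator acts only on the $d$ and $\bar u$ partons of the proton, and momentum conservation eliminates the unknown $\Delta$ distribution. The Cauchy–Schwarz step is standard. The new results are the $\Delta$-independent bounds, their converse at $x>1/2$, and their consequences for the strength, width, and endpoint behavior of the transition.

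Section 2 defines the inputs, and Section 3 proves the bounds and the converse. Sections 4 and 5 treat localization and the endpoint. Section 6 gives the reconstruction, Section 7 discusses sensitivity and scope, and Section 8 concludes.

## 2. Published inputs and light-front transition amplitudes

Throughout, $\xi=0$, $Q^2=-t$, $\hbar c=1$, $M_\pm=M_\Delta\pm M_N$, and $Q_\pm^2=M_\pm^2+Q^2$. As in Ref. [14], the GPDs are valence combinations on $0<x<1$, normalized by $\int_0^1dx\,H_\alpha=2G_\alpha^*$ for $\alpha=M,E,C$.

### 2.1 Helicity amplitudes in the Jones–Scadron basis

Let $A_{\Lambda\lambda}$ be one half of the light-ray matrix element of $\bar u\,\gamma\!\cdot\! n\,d$ between a proton of helicity $\lambda$ and a $\Delta^{++}$ of helicity $\Lambda$. With $n\cdot P=1$, its diagonal analogue is a parton density. The complete parametrization contains four GPDs, $G_1,G_2,G_3,G_X$, and an isospin factor of magnitude $1/\sqrt2$ [7].

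For $\Lambda=3/2$ the Rarita–Schwinger spinor is $\epsilon_+^\alpha u_\uparrow$. Since $\epsilon_+\cdot n=\Delta\cdot n=0$, both $G_3$ and $G_X$ drop out. Up to a phase,

$$
A_{\frac32\lambda}=\frac{\epsilon_+^*\cdot\Delta}{2\sqrt2}\;\bar u_\uparrow\left[\frac{G_1}{M_N}\,\gamma\!\cdot\! n+\frac{2G_2}{M_N^2}\right]\gamma_5u_\lambda .
\tag{1}
$$

Here $|\epsilon_+^*\cdot\Delta|=Q/\sqrt2$. The bilinears are $\bar u\,\gamma\!\cdot\! n\,\gamma_5u=2\sigma^3$ and $\bar u\gamma_5u=M_-\sigma^3-\boldsymbol\Delta\cdot\boldsymbol\sigma$ [9].

Set $(a,c,e)=(M_NG_1,M_\Delta G_2,M_\Delta G_3)$ and $\mathcal C=3M_\Delta M_NM_+$. The Jones–Scadron GPDs are [7]

$$
\begin{aligned}
\mathcal CH_M&=[(3M_\Delta+M_N)M_++Q^2]\,a+2M_+M_-c-2Q^2e,\\
\mathcal CH_E&=(M_+M_--Q^2)\,a+2M_+M_-c-2Q^2e,\\
\mathcal CH_C&=4M_\Delta^2a+2(3M_\Delta^2+M_N^2+Q^2)\,c+2(M_+M_--Q^2)\,e .
\end{aligned}
\tag{2}
$$

Subtracting the first two lines, and eliminating $e$ from the last two, gives

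$$
a=\frac{\mathcal C(H_M-H_E)}{2Q_+^2},\qquad a+2c=\frac{\mathcal CY}{Q_+^2},\qquad
Y\equiv\frac{(M_+M_--Q^2)H_E+Q^2H_C}{Q_-^2}.
\tag{3}
$$

Up to phases, the two amplitudes are therefore

$$
A_{\frac32\frac12}=\frac{3Q}{8M_N}H_{3/2},\qquad
H_{3/2}\equiv\frac{M_+}{Q_+^2}\big[M_+(H_M-H_E)+2M_-Y\big],
\tag{4}
$$

$$
A_{\frac32,-\frac12}=\frac{3M_+Q^2}{8M_NQ_+^2}\,(H_M-H_E-2Y).
\tag{5}
$$

As a normalization check, the first moment of Eq. (5), divided by the isospin factor $\sqrt3$, reproduces Eq. (11) of Ref. [10].

The function $H_{3/2}$ is dominated by the magnetic transition and equals $H_M+H_E$ at $Q^2=0$. Write its first moment as $2G_{3/2}^*$. At the lowest CLAS point, $Q^2=0.3~\mathrm{GeV}^2$, the fits of Ref. [14] give $(G_M^*,G_E^*,G_C^*)=(1.436,\,0.033,\,0.321)$. Together with their photon-point values, this yields

$$
G^*_{3/2}(0)=3.23\pm0.14,\qquad G^*_{3/2}(0.3~\mathrm{GeV}^2)=1.39 .
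\tag{6}
$$

### 2.2 Transition densities in Fock space

The framework is the light-front overlap representation [2,16] with exact isospin symmetry. A baryon is a normalized Fock vector whose partons satisfy $\sum_ix_i=1$ and $\sum_ix_i\mathbf b_i=0$. At $\xi=0$ the mass difference does not affect this representation [8,9].

Let $t_i^+$ raise the isospin of parton $i$. It turns $d$ into $u$ and $\bar u$ into $-\bar d$, and annihilates other partons. If $\Pi_i^\pm$ projects on isospin component $\pm1/2$, then $t_i^+=\Pi_i^+t_i^+$ and $(t_i^+)^\dagger t_i^+=\Pi_i^-$. With $\delta_i=\delta(x-x_i)\,\delta^2(\mathbf b-\mathbf b_i)$, define

$$
\rho_{\Lambda\lambda}(x,\mathbf b)=\langle\Delta^{++},\Lambda|\sum_i\delta_i\,t_i^+|p,\lambda\rangle,\qquad
D_{\lambda'\lambda}(x,\mathbf b)=\langle p,\lambda'|\sum_i\delta_i\,\Pi_i^-|p,\lambda\rangle .
\tag{7}
$$

The Fourier transform of $\rho_{\Lambda\lambda}$ is $A_{\Lambda\lambda}$. The positive semidefinite $2\times2$ matrix $D$ is determined by the proton GPDs $H$ and $E$. Both of its diagonal entries equal $D_0(x,b)$, the unpolarized $d+\bar u$ density.

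Rotational symmetry about the longitudinal axis gives $\rho_{\Lambda\lambda}\propto e^{i(\lambda-\Lambda)\phi}$ and $D_{\lambda'\lambda}\propto e^{i(\lambda-\lambda')\phi}$. Phases can be chosen so that $\rho_{\frac32\frac12}=e^{-i\phi}r(x,b)$ with $r$ real. Equation (4) then becomes

$$
H_{3/2}(x,Q^2)=\frac{8M_N}{3Q}\int d^2b\,J_1(Qb)\,r
=\frac{4M_N}{3}\int d^2b\;b\,r\left(1-\frac{Q^2b^2}{8}+\dots\right).
\tag{8}
$$

Below, an integral without a stated measure runs over $dx\,d^2b$.

## 3. Nucleon-constrained transition-density bounds

### 3.1 Elimination of the $\Delta$ distributions

Call a weight $\omega(x)\ge0$ *admissible* if $\sum_i\omega(x_i)\le1$ whenever $\sum_ix_i\le1$. Such weights are known in bin packing as dual-feasible functions [17]. Two examples are

$$
\omega(x)=x,\qquad \omega_k(x)=\frac1k\,\theta\!\left(x-\frac1{k+1}\right),\quad k=1,2,\dots
\tag{9}
$$

The second is admissible because at most $k$ partons can have $x_i>1/(k+1)$.

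Regard $\rho_\Lambda$ as a row vector in the proton helicity. **For every $\Lambda$ and every admissible weight,**

$$
\boxed{\;\mathcal N_\omega[\rho_\Lambda]\equiv\int dx\,d^2b\;\omega(x)\,\rho_\Lambda D^{-1}\rho_\Lambda^\dagger\le1 .\;}
\tag{10}
$$

To prove this, take a two-component test function $f_\lambda(x,\mathbf b)$ that vanishes wherever $\omega$ does, and set $|\chi_i\rangle=\sum_\lambda f_\lambda(x_i,\mathbf b_i)|p,\lambda\rangle$. With $\omega_i=\omega(x_i)$ and the sum over Fock sectors understood,

$$
\int\rho_\Lambda f=\sum_i\Big\langle\omega_i^{1/2}\,\Pi_i^+\Delta\,\Big|\,\omega_i^{-1/2}\,t_i^+\chi_i\Big\rangle .
$$

The Cauchy–Schwarz inequality, applied jointly to the sum and the scalar product, gives

$$
\Big|\int\rho_\Lambda f\Big|^2\le U_\omega\int\frac{f^\dagger Df}{\omega},\qquad
U_\omega=\langle\Delta|\sum_i\omega_i\Pi_i^+|\Delta\rangle .
\tag{11}
$$

For admissible $\omega$, the operator in $U_\omega$ is at most one on every parton configuration. Hence $U_\omega\le1$ for any $\Delta$ wave function.

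Taking $f$ in the kernel of $D$ shows that $\rho_\Lambda^\dagger$ lies in the range of $D$, where $D^{-1}$ is defined. Now take $f=\omega D^{-1}\rho_\Lambda^\dagger$ on any set whose contribution $\mathcal N'$ to Eq. (10) is finite, and $f=0$ elsewhere. Equation (11) gives $\mathcal N'^2\le U_\omega\mathcal N'$. Monotone convergence then gives $\mathcal N_\omega\le U_\omega\le1$, which proves Eq. (10).

The choices $\Lambda=3/2$ and $1/2$ cover all four independent helicity amplitudes. Restricting $f$ to its $\lambda=+1/2$ component gives a form that needs only the unpolarized density,

$$
\int\omega\,\frac{r^2}{D_0}\le1 .
\tag{12}
$$

### 3.2 Exact allowed region for $x>1/2$

The bound with $\omega=\omega_1$ has a converse. Fix the proton wave function, and let $\varrho$ be any row vector on $x>1/2$ with the azimuthal dependence of $\rho_\Lambda$ and with $\varrho^\dagger$ in the range of $D$. **If $\mathcal N_{\omega_1}[\varrho]\le1$, then $\varrho$ is the transition density, on $x>1/2$, to a normalized color-singlet baryon state with $I=I_3=3/2$ and $J_z=\Lambda$.**

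For the proof, associate with each $f$ supported in $x>1/2$ the vector

$$
|f\rangle=\sum_\lambda\sum_if_\lambda(x_i,\mathbf b_i)\,t_i^+|p,\lambda\rangle .
$$

In the scalar product of two such vectors, terms with $i\ne j$ would require $x_i+x_j>1$ and so vanish. The remaining terms give

$$
\langle f|g\rangle=\int f^\dagger Dg .
\tag{13}
$$

Choose $f=D^{-1}\varrho^\dagger$, so that $\langle f|f\rangle=\mathcal N_{\omega_1}[\varrho]$. This vector has $I=I_3=3/2$, because an isovector raising operator acts on the proton. It has $J_z=\Lambda$, because $f_\lambda\propto e^{i(\Lambda-\lambda)\phi}$.

Let $|\zeta\rangle$ be a normalized state with the same quantum numbers and no parton above $x=1/2$, for example a $uuu$ state with all $x_i$ near $1/3$. It is orthogonal to every $|g\rangle$. The state

$$
|\Xi\rangle=|f\rangle+\sqrt{1-\mathcal N_{\omega_1}[\varrho]}\;|\zeta\rangle
\tag{14}
$$

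is then normalized, and $\langle\Xi|g\rangle=\int\varrho\,g$ for all $g$. This proves the converse. The constructions for $\Lambda=3/2$ and $1/2$ are independent, and reflection and isospin lowering complete the multiplet.

Even complete knowledge of the proton wave function therefore cannot tighten the bound at $x>1/2$. Any improvement must use dynamical information about the $\Delta$.

## 4. Longitudinal strength and slope-defined localization

### 4.1 Bounds in an $x$ bin

For a bin $E\subset(1/(k+1),1)$, define the strength and the squared slope width by

$$
S(E)=\int_Edx\,H_{3/2}(x,0),\qquad
B(E)=-\frac{4}{S(E)}\int_Edx\,\frac{\partial H_{3/2}}{\partial Q^2}\Big|_{Q^2=0}.
\tag{15}
$$

The quantity $B$ is the observable $[b_{\rm rms}^{\rm slope}]^2$ of Ref. [14], applied to $H_{3/2}$ in the bin. The proton enters through the moments $\mu_n=k\int_Edx\int d^2b\,b^nD_0$. The bounds are

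$$
|S(E)|\le S_{\max}\equiv\frac{4M_N}{3}\sqrt{\mu_2},
\tag{16}
$$

$$
\left|B(E)-\frac{\mu_4}{2\mu_2}\right|\le\frac{\sqrt{\mu_2\mu_6-\mu_4^2}}{2\mu_2}\,\sqrt{\frac{S_{\max}^2}{S(E)^2}-1}.
\tag{17}
$$

To derive them, consider the functional $L(h)=\int_Edx\int d^2b\,r\,h$. By Eq. (12) with $\omega=\omega_k$, it has norm at most one with respect to $\|h\|^2=k\int_Edx\int d^2b\,h^2D_0$. The functions $b$ and $b^3-(\mu_4/\mu_2)b$ are orthogonal, with squared norms $\mu_2$ and $\mu_6-\mu_4^2/\mu_2$. Bessel's inequality gives

$$
\frac{L(b)^2}{\mu_2}+\frac{[L(b^3)-(\mu_4/\mu_2)L(b)]^2}{\mu_6-\mu_4^2/\mu_2}\le1 .
$$

Equation (8) gives $S=\tfrac43M_NL(b)$ and $B=L(b^3)/[2L(b)]$, and substitution yields Eqs. (16) and (17). For $k=1$, every allowed pair $(S,B)$ is attained by the state (14), with $f_{-1/2}=0$ and $e^{-i\phi}f_{1/2}$ a combination of $b$ and $b^3$ on $E$.

Strength and width are thus correlated. As the strength approaches its maximum, the interval for $B$ closes on a value fixed by the proton. For a narrow bin and a Gaussian proton profile, that value is the elastic $\langle b^2\rangle$.

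A further bound needs no transverse information about the proton. Taking $h=J_1(Qb)$ and using $|J_1|<0.582$ gives

$$
\left|\int_Edx\,H_{3/2}(x,Q^2)\right|\le0.582\,\frac{8M_N}{3Q}\sqrt{kP(E)},\qquad P(E)=\int_Edx\,[d(x)+\bar u(x)] .
\tag{18}
$$

### 4.2 Profile comparison

A numerical statement requires a proton input. The nucleon form-factor fit of Ref. [18] uses, at a scale of $1~\mathrm{GeV}^2$,

$$
d_v=0.061\,x^{-0.65}(1-x)^{4.03}(1+49.05\sqrt x+8.65x),\qquad
\langle b^2\rangle_x=4\alpha'(1-x)\ln\frac1x,
$$

with $\alpha'=1.105~\mathrm{GeV}^{-2}$. Both $d_v/(1-x)^4$ and $\langle b^2\rangle_x/(1-x)^2$ decrease with $x$. For $x\ge1/4$ they are below $4.2$ and $8.2~\mathrm{GeV}^{-2}$, so their product is below $35~\mathrm{GeV}^{-2}$. Allowing a further 70% for sea quarks and parametrization dependence, we adopt the envelope

$$
\int d^2b\,b^2D_0(x,b)\le K(1-x)^6\quad(x\ge1/4),\qquad K=60~\mathrm{GeV}^{-2}.
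\tag{19}
$$

This envelope is an assumption about the proton and is not a statistical interval. By Eq. (16), the fraction $\mathcal F$ of the helicity-3/2 photocoupling carried above $x_0=1/(k+1)$ obeys

$$
|\mathcal F(x>x_0)|\le\frac{2M_N}{3G^*_{3/2}(0)}\sqrt{\frac{kK(1-x_0)^7}{7}} .
\tag{20}
$$

Reference [14] uses the same weight $w_p$ in all three channels. Its families therefore have the form

$$
H_{3/2}(x,Q^2)=2G^*_{3/2}(Q^2)\,\frac{w_p(x,0)\,e^{-Q^2g_p(x)}}{N_p(Q^2)},
\tag{21}
$$

where $N_p$ normalizes the profile and $g_p$ is nonincreasing with $g_p(1)=0$. Their fractions at $Q^2=0$ are incomplete beta functions.

**Table 1.** Fraction of the helicity-3/2 photocoupling at large $x$. All entries follow from closed-form expressions, and no new fit is involved.

| | $w_p(x,0)$ | $x>1/2$ | $x>1/3$ | $x>1/4$ |
|---|---|---|---|---|
| **Upper bound, Eq. (20)** | any | **0.05** | **0.19** | **0.36** |
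| Factorized and correlated exponential | $x^{0.55}(1-x)^{0.35}$ | 0.55 | 0.75 | 0.84 |
| Double-distribution-inspired | $x^{0.65}(1-x)^{0.55}$ | 0.53 | 0.74 | 0.83 |
| Regge-like | $x^{-0.25}(1-x)^{1.15}$ | 0.16 | 0.32 | 0.42 |
| Endpoint test of Ref. [14] | $x^{0.55}(1-x)^{3}$ | 0.13 | 0.34 | 0.50 |

Every profile exceeds all three limits. Adding the omitted GPD $G_X$ cannot help, because it does not enter Eq. (4). Since the total strength is fixed by the form factors, the last column also implies that at least 64% of it lies at $x<1/4$.

## 5. Endpoint behavior of the transition width

The endpoint results use only a qualitative property of the proton. Assume that, for some $\eta\ge0$ and every $n\ge0$,

$$
\int d^2b\,b^{2n}D_0(x,b)\le C_n(1-x)^{\eta+2n}\qquad(x>1/2).
\tag{22}
$$

This holds if the parton density falls as $(1-x)^\eta$ and the distance $b/(1-x)$ between the leading quark and the spectators has bounded moments. The valence parametrization above satisfies it with $\eta=4.03$.

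For $\varepsilon<1/2$, define $\nu_j(\varepsilon)=\int_{1-\varepsilon}^1dx\int d^2b\,b^{2j+1}|r|$. The Cauchy–Schwarz inequality and Eq. (12) with $\omega=\omega_1$ give

$$
\nu_j(\varepsilon)\le\left[\int_{1-\varepsilon}^1dx\int d^2b\,b^{4j+2}D_0\right]^{1/2}\le c_j\,\varepsilon^{(\eta+3)/2+2j}.
\tag{23}
$$

Suppose that the transition strength is power-like, so that $|H_{3/2}(x,0)|\ge c\,(1-x)^\beta$ near $x=1$ for some $\beta\ge0$ and $c>0$. Equation (8) then gives $\nu_0\ge c'\varepsilon^{\beta+1}$. The case $j=0$ of Eq. (23) requires

$$
\beta\ge\frac{\eta+1}{2}.
\tag{24}
$$

For $\eta\ge3$ this means $\beta\ge2$, whatever the constants in Eq. (22).

### 5.1 Transverse shrinkage

Hölder's inequality for the measure $b|r|\,dx\,d^2b$ gives, for every $j\ge1$,

$$
\frac{\nu_1}{\nu_0}\le\left(\frac{\nu_j}{\nu_0}\right)^{1/j}\le c_j'\,\varepsilon^{2-(\beta+1)/j}.
$$

Since $j$ is arbitrary,

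$$
\frac{\nu_1}{\nu_0}=O(\varepsilon^{2-\gamma})\qquad\text{for every }\gamma>0 .
\tag{25}
$$

The left side is the mean of $b^2$ weighted by the magnitude of the transition dipole density. **The transition density therefore shrinks at least as fast as the elastic rate in Eq. (22), up to an arbitrarily small power.** No assumption about the size of the $\Delta$ is needed.

For the slope width in the bin $(1-\varepsilon,1)$, one has $|B|\le\nu_1/(2R\nu_0)$, where $R=|L(b)|/\nu_0$ measures sign cancellation. Thus $B=O(\varepsilon^{2-\gamma})$ whenever $R$ stays bounded away from zero. In particular, this holds when $r$ has one sign.

### 5.2 Limiting momentum-transfer dependence

Sign cancellations cannot rescue Eq. (21). Let $h_j(x)$ be the Taylor coefficients of $H_{3/2}(x,Q^2)$ in $Q^2$. By Eq. (8), $\int_{1-\varepsilon}^1dx\,|h_j|$ is at most a constant times $\nu_j$. If $h_j/h_0$ has a nonzero limit as $x\to1$, the same integral is at least a constant times $\varepsilon^{\beta+1}$. Equation (23) then forces

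$$
j\le\frac{2\beta-\eta-1}{4}.
\tag{26}
$$

**Any limiting Taylor series of $H_{3/2}(x,Q^2)/H_{3/2}(x,0)$ is therefore a polynomial.**

In Eq. (21), $g_p(x)\to0$, so the limiting series is proportional to that of $G^*_{3/2}/N_p$. Hence $G_{3/2}^*$ would have to equal $N_p$ times a polynomial. For all four families and all parameters scanned in Ref. [14], the integral defining $N_p$ is analytic for $\mathrm{Re}\,Q^2>-1~\mathrm{GeV}^2$. The fitted $G^*_{3/2}$, continued through the upper half-plane, diverges at the magnetic pole $Q^2=-0.6545~\mathrm{GeV}^2$, where the electric and Coulomb terms are finite. This is a contradiction.

The four families are thus incompatible with Eq. (22) for every endpoint exponent $\beta$. This conclusion does not use the numerical envelope (19).

## 6. Form-factor-constrained reconstruction

### 6.1 Minimum-norm transition density

The norm in Eq. (10) leads to a replacement for Eq. (21), through the standard method of minimum-norm interpolation [19]. At fixed $\Lambda$, each measured helicity form factor is a linear constraint,

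$$
y_a=\int\rho_\Lambda\psi_a,\qquad
\psi_a(\mathbf b)=J_{|\Lambda-\lambda_a|}(Q_ab)\,e^{i(\Lambda-\lambda_a)\phi}\,\hat e_{\lambda_a}.
\tag{27}
$$

Here $\hat e_\lambda$ is a unit helicity vector, and $y_a$ and $D$ are taken in a common phase convention. For $\Lambda=3/2$, the first moments of Eqs. (4) and (5) give 26 constraints from the 13 CLAS points. The combinations for $\Lambda=1/2$ follow from Ref. [10] and Eq. (4).

For a weight $v(x)\ge0$ that makes $\Gamma$ finite and invertible, define

$$
\Gamma_{ab}=\int v\,\psi_a^\dagger D\psi_b,\qquad
\hat\rho=v\sum_{a,b}y_a(\Gamma^{-1})_{ab}\,\psi_b^\dagger D .
\tag{28}
$$

Substitution gives $\int\hat\rho\,\psi_a=y_a$, so every data point is reproduced. In the norm $\|\rho\|^2=\int\rho D^{-1}\rho^\dagger/v$, one finds $\|\hat\rho\|^2=y\Gamma^{-1}y^\dagger$. For any other solution $\rho$ supported where $v>0$, the difference $\rho-\hat\rho$ annihilates every $\psi_a$ and is therefore orthogonal to $\hat\rho$. Consequently

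$$
\|\rho-\hat\rho\|^2=\|\rho\|^2-y\Gamma^{-1}y^\dagger .
\tag{29}
$$

The weight can be chosen so that $\hat\rho$ satisfies all the bounds (10). Take $v=\theta(x-x_c)/x$. Every admissible weight obeys $\omega(x)\le1/\lfloor1/x\rfloor\le2x$, so it suffices to have $y\Gamma^{-1}y^\dagger\le1/2$.

Assume that the smaller eigenvalue of $D$, integrated with $dx/x$, diverges for a set of $\mathbf b$ of positive measure. This holds for parton densities that grow at small $x$. A nontrivial combination of the $\psi_a$ is analytic in $\mathbf b$ and nonzero almost everywhere. Hence $z^\dagger\Gamma z$ increases without limit as $x_c\to0$ for each unit vector $z$. Monotonicity and compactness of the unit sphere make the divergence uniform, so $y\Gamma^{-1}y^\dagger\to0$. The condition is therefore met for sufficiently small $x_c$.

This reconstruction uses no form-factor fit function and no cutoff in $Q^2$. Since $|\hat\rho|$ is bounded by a constant times $vD_0$, its radial moments converge whenever those of the proton do. It is not unique, because it depends on $v$.

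### 6.2 Two-sided determination for three-quark states

A stronger statement holds in any model where both baryons consist of three pointlike quarks. There $U_\omega=3$ for $\omega=1$, and Eq. (29) with $v=1$ becomes the error bound $\|\rho-\hat\rho\|^2\le3-y\Gamma^{-1}y^\dagger$.

Keep only the photon-point constraint, with $\psi=b\,e^{i\phi}\hat e_{1/2}$. Then $\Gamma=\langle b^2\rangle_d=\tfrac23(r_{1p}^2+2r_{1n}^2)$ is measured. The charge radii and magnetic moments of Ref. [20] give the squared Dirac radii $r_{1p}^2=0.588~\mathrm{fm}^2$ and $r_{1n}^2=0.011~\mathrm{fm}^2$, so $\langle b^2\rangle_d\simeq10.5~\mathrm{GeV}^{-2}$. The minimum squared norm is

$$
\mathcal N_0=\frac{9\,G^*_{3/2}(0)^2}{4M_N^2\langle b^2\rangle_d}=2.55\pm0.22,
\tag{30}
$$

which is about 85% of the allowed maximum of 3.

Let $p(E)$ be the share of $\langle b^2\rangle_d$ that comes from a set $E$ of momentum fractions. With weight $D_0$, the functions $b$ and $b\,[\mathbb 1_E(x)-p]$ are orthogonal, and their squared norms are in the ratio $1:p(1-p)$. Bessel's inequality gives

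$$
\mathcal N_0\left[1+\frac{(\mathcal F(E)-p)^2}{p(1-p)}\right]\le3 .
$$

For the central value of $\mathcal N_0$, this yields

$$
|\mathcal F(E)-p(E)|\le0.42\sqrt{p(1-p)}\le0.21 .
\tag{31}
$$

In any three-quark model that reproduces these data, the proton alone thus determines the transition fraction in every $x$ region to within $\pm0.21$. The link between photoexcitation strength and Dirac radii is familiar from the Cabibbo–Radicati sum rule [21]. Equation (31) resolves it in $x$.

## 7. Discussion

### 7.1 Input sensitivity

The limits in Table 1 scale as $\sqrt K/G_{3/2}^*(0)$, so the form-factor error changes them by about 4% of their values. Accommodating the $x>1/2$ entry would require $K$ to be about 6 times larger for the endpoint test, 10 times larger for the Regge-like profile, and more than 100 times larger for the other three families. The coefficient 0.42 in Eq. (31) is more sensitive and ranges from 0.28 to 0.53 over the error in Eq. (30).

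Three of the families can also be excluded without a transverse proton profile or an extrapolation to $Q^2=0$. At $Q^2=0.3~\mathrm{GeV}^2$, Eq. (18) limits the fraction above $x=1/2$ to $0.96\sqrt P$. Because $g_p$ is nonincreasing, the modeled fractions there are at least those in Table 1. The factorized, correlated exponential, and double-distribution-inspired profiles would therefore need $P>0.29$. The valence density of Section 4.2 contributes less than $0.027$.

### 7.2 Physical interpretation and scope

Equation (10) expresses a limit on probability. The transition operator can act only on configurations present in the proton. A sizable amplitude from a rare configuration, such as a fast $d$ quark far from the center, would require the $\Delta$ to occupy the corresponding configuration with probability greater than one.

The results have four limitations.

1. They rest on Fock-space positivity, as the elastic GPD inequalities do. This property is not guaranteed for $\overline{\rm MS}$ distributions beyond leading order [22].
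2. The Jones–Scadron parametrization treats the $\Delta$ as stable. Equation (10) itself holds for any normalized final state, including a $\pi N$ wave packet.
3. Optimality is proved only for $x>1/2$. The states (14) are not claimed to be eigenstates of the QCD Hamiltonian or to reproduce the form factors.
4. The analysis is restricted to $\xi=0$, and Table 1 refers to a scale of $1~\mathrm{GeV}^2$. Reference [14] specifies no scale, but the exclusion in Section 5.2 applies at every scale where positivity and Eq. (22) hold.

## 8. Conclusions

The $x$ dependence of $N\to\Delta(1232)$ tomography is constrained by proton structure and the transition form factors, without any model of the $\Delta$. Equation (10) bounds all four vector helicity densities and gives their exact allowed region at $x>1/2$. With the stated proton envelope, it places at most 5% of the helicity-3/2 photocoupling above $x=1/2$ and at least 64% below $x=1/4$. It also confines the slope-defined width to the interval (17).

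Transverse shrinkage of the proton at $x\to1$ carries over to the transition density, although that density has no probabilistic interpretation. This rules out the four profile families of Ref. [14]. Equation (28) provides an alternative that meets both the data and the bounds. The region $x<1/4$, which carries most of the strength, remains weakly constrained and will require lattice calculations or hard exclusive measurements.
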